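# Optimal Bounds in Prompt-LTL and Parametric LTL Games in Doubly Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a Prompt-LTL specification is realizable for some bound is 2EXPTIME-complete. The best known algorithm for computing the least such bound takes triply exponential time, and it has been open since 2013 whether doubly exponential time suffices. We prove that it does. In the same time we compute the entire set of winning parameter valuations for unipolar parametric LTL and parametric LDL, even with several cost functions given in binary. The main step is a domination lemma: after any finite history, the number of undominated ways to satisfy a specification is singly exponential in its size and independent of its time bounds.

## 1. Introduction

### The problem

Parametric LTL (PLTL) [1] extends LTL by the operator $\mathsf F_{\le x}$ and its dual $\mathsf G_{\le x}$, where $x$ is a parameter. Prompt-LTL [2] has one parameter and only $\mathsf F_{\le x}$. Parametric linear dynamic logic (PLDL) [5] has diamonds $\langle r\rangle\psi$ and $\langle r\rangle_{\le x}\psi$, where $r$ is a regular expression with tests, and the dual boxes.

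We treat these logics together and allow costs, as in [6]. Each letter $a$ of a finite alphabet $\Sigma$ determines a set of true propositions and a cost $c_x(a)\in\mathbb N$ for each parameter $x\in X$. The cost of a word is the sum of the costs of its letters. We write $w[i,l)=w_i\cdots w_{l-1}$.

Under a valuation $\alpha:X\to\mathbb N$, the formula $\mathsf F_{\le x}\psi$ holds at position $i$ of $w\in\Sigma^\omega$ if $\psi$ holds at some $l\ge i$ with $c_x(w[i,l))\le\alpha(x)$. The formula $\langle r\rangle_{\le x}\psi$ also requires that $r$ matches from $i$ to $l$. The usual semantics is the case $c_x\equiv1$. The *size* $n$ of a formula is its number of distinct subformulas plus the total length of its regular expressions.

Express all dual operators by negation. A formula is *positive* if every $\mathsf F_{\le x}$ and $\langle r\rangle_{\le x}$, including those inside tests, then lies under an even number of negations. It is *negative* if its negation is positive, and *unipolar* if it is either. Prompt-LTL and the fragment $\mathrm{PLTL}_{\mathsf F}$ of [3] are positive, and $\mathrm{PLTL}_{\mathsf G}$ is negative. In PLDL, a box reverses the polarity of its tests.

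An *arena* is a finite directed multigraph with an initial vertex and no dead ends, whose vertices are divided between Players 0 and 1. Each edge carries a letter or is silent, and every cycle carries a letter. Let $N\ge2$ bound the number of vertices, the number of edges and all costs. Let $\mathrm{Win}\subseteq\mathbb N^X$ be the set of valuations under which Player 0 can enforce a given formula $\varphi$. Realizability is a special case with $N=2^{O(n)}$.

The *optimization problems* of [3] ask to minimize $\max_x\alpha(x)$ or $\min_x\alpha(x)$ over Win when $\varphi$ is positive, and to maximize them when $\varphi$ is negative.

### Best previous results

- Deciding $\mathrm{Win}\neq\emptyset$ is 2EXPTIME-complete [2, 3, 5, 6]. Hardness already holds for LTL [8].
- Zimmermann [3] solved the optimization problems for PLTL in **triply** exponential time and showed that optimal values can be doubly exponential. The conference version claimed doubly exponential time, but its proof had an error, and the journal version replaced the claim.
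- The triply exponential bound was extended to PLDL [5] and to costs [6].
- Tentrup, Weinert and Zimmermann [4] **approximated** the Prompt-LTL optimum within a factor of two in doubly exponential time.

Whether the exact optimum can be computed in doubly exponential time is stated as open in [4, 6]. I know of no later improvement. The known exact algorithms build the bound $K$ into a nondeterministic automaton and determinize it, at a cost exponential in $K$.

### New results

**Theorem 1.** Let $\varphi$ be unipolar of size $n$, and let all values of $\alpha$ be at most $K$. The models of $\varphi$ under $\alpha$ are recognized by a deterministic parity automaton with $(K+2)^{2^{\mathrm{poly}(n)}}$ states and $2^{\mathrm{poly}(n)}$ priorities. It can be built in time polynomial in this state bound and the description of $\Sigma$.

**Theorem 2.** For a game with a unipolar formula there is $K^*=N^{2^{\mathrm{poly}(n)}}$ such that
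$$\alpha\in\mathrm{Win}\iff\min(\alpha,K^*)\in\mathrm{Win},$$
with the minimum taken coordinatewise. The set $\mathrm{Win}\cap\{0,\dots,K^*\}^X$, and a finite-state winning strategy for each member, can be computed in time $N^{2^{\mathrm{poly}(n)}}$.

**Corollary 3.** All four optimization problems can be solved exactly in doubly exponential time, even with binary costs. This includes computing the optimal bound for Prompt-LTL realizability. Finite optima are attained by strategies of doubly exponential size. For positive formulas, all Pareto-optimal valuations can be listed in the same time.

The corollary is read off the table in Theorem 2. For a negative formula, the optimum is infinite exactly when the optimum over the table is $K^*$. For a fixed formula and unit costs, the running time is polynomial in the arena.

### The idea

For parity games with costs, Weinert and Zimmermann [7] track the costs of open requests up to the bound. They order these records by *domination* and observe that only the undominated, or *relevant*, requests matter. We carry this idea over to temporal logic. (Antichains are also a standard data structure for plain LTL [9].)

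A parity condition needs at most one open request per colour. With disjunction and nesting, a history instead leaves many *alternative* vectors of deadlines, and an antichain of such vectors can have size growing with $K$. Section 3 shows that the antichains that actually arise have size $2^{O(n^5)}$. Sections 4 and 5 derive the two theorems. Section 6 shows that the form of the bound in Theorem 1 is optimal and that unipolarity is necessary for it.

We use two standard results.

- A nondeterministic Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities. Each transition is computable in polynomial time [11].
- Parity games are positionally determined [12]. A game of size $m$ with $d$ priorities can be solved, with strategies, in time $m^{O(d)}$ [13].

## 2. Systems and profiles

### A normal form

A *system* $\Phi$ consists of layers $1,\dots,h$. Layer $t$ has a set $Q_t$ of states, a final state $f_t$, a sign (positive or negative), a cost function $c_t:\Sigma\to\mathbb N$ and a bound $k_t\in\mathbb N$. It is *untimed* if $c_t\equiv0$ and $k_t=0$, and *timed* otherwise. **Timed layers must be positive.** States inherit these attributes from their layer.

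An edge from $q$ to $q'$ within a layer has one of three kinds.

- A *step* leads from $(q,i)$ to $(q',i+1)$ and is always enabled.
- A *letter test* $A\subseteq\Sigma$ leads from $(q,i)$ to $(q',i)$. It is enabled if $w_i\in A$.
- A *state test* names a state $z$ of an earlier layer and leads from $(q,i)$ to $(q',i)$. If the two layers have equal signs, it is enabled when $z$ holds at $i$. Otherwise it is enabled when $z$ does not hold at $i$.

Paths use only enabled edges. A state $q\in Q_t$ *holds* at $i$ if there is a path from $(q,i)$ to some $(f_t,l)$ with $c_t(w[i,l))\le k_t$. The language $L(\Phi)$ consists of the words on which a designated positive state $q_{\rm in}$ holds at $0$.

A positive formula of size $n$, together with a valuation, gives an equivalent system with $O(n)$ states. Create one layer for each subformula and each sign with which it occurs, where the sign is the parity of the negations above it.

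- An atom is a letter test, and $\neg\psi$ is a test of $\psi$, which has the opposite sign.
- Conjunction and disjunction are two tests in series and in parallel.
- $\mathsf X\psi$ is a step followed by a test.
- $\psi_1\mathsf U\psi_2$ is a loop "test $\psi_1$, then step", left by a test of $\psi_2$.
- $\mathsf F_{\le x}\psi$ is a step loop left by a test of $\psi$.
- A diamond is the Thompson automaton of its regular expression, followed by a test.

The layer of an operator bounded by $x$ gets cost $c_x$ and bound $\alpha(x)$. All other layers are untimed.

Until the end of Section 4, $Q$ is the set of all states, $n=|Q|\ge h$, and $K$ bounds all $k_t$.

### Profiles

Let
$$\Delta=\prod_{t}\prod_{q\in Q_t}\{0,\dots,k_t,\infty\},\qquad |\Delta|\le(K+2)^n .$$
The *profile* $\mathrm{prof}(v)\in\Delta$ of an infinite word $v$ assigns to $q\in Q_t$ the least cost of a path from $(q,0)$ to $f_t$, or $\infty$ if there is none of cost at most $k_t$.

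The *domination order* is defined by $\delta\preceq\delta'$ if $\delta_q\le\delta'_q$ for all positive $q$ and $\delta_q\ge\delta'_q$ for all negative $q$.

For a finite word $u$ of length $T$ and any $\delta\in\Delta$, define the *evaluation of $(u,\delta)$* layer by layer. No edge leaves position $T$. The value of $q\in Q_t$ at $i\le T$ is the minimum of

- $c_t(u[i,l))$, over paths from $(q,i)$ to $(f_t,l)$ with $l<T$, and
- $c_t(u[i,T))+\delta_{q'}$, over paths from $(q,i)$ to any $(q',T)$.

The value is $\infty$ if there is no such path or the minimum exceeds $k_t$. A state holds where its value is finite. Let $\mathrm{pre}_u(\delta)\in\Delta$ be the vector of values at position $0$.

The following facts hold by induction on the layers. For the first two, split each path where it first reaches position $|u|$.

- **(E1)** On positions up to $|u|$, the evaluation of $(uv,\delta)$ agrees with that of $(u,\mathrm{pre}_v(\delta))$.
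- **(E2)** For infinite $v$, the evaluation of $(u,\mathrm{prof}(v))$ agrees with the semantics on $uv$.
- **(E3)** If $\delta$ decreases in $\preceq$, positive states stay true and enabled tests of positive layers stay enabled. Negative states stay false and disabled tests of negative layers stay disabled.

The *summary* of an interval $[a,b)$ consists of the following bits, for each layer $t$ and all $q,q'\in Q_t$:

- whether there is a path from $(q,a)$ to $(q',b)$;
- whether there is a path from $(q,a)$ to some $(f_t,l)$ with $l<b$.

Here only edges leaving positions in $[a,b)$ may be used, and costs are ignored. A summary has at most $2n^2$ bits. Summaries of adjacent intervals determine the summary of their union.

For $0\le b\le|u|$, the *observation* $\mathrm{obs}_{u,b}(\delta)$ consists of the truth values of all states at position $0$ and the summary of $[0,b)$, in the evaluation of $(u,\delta)$. It has at most $3n^2$ bits. By (E3), each is monotone or antitone with respect to $\preceq$.

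## 3. Only few alternatives are relevant

**Lemma 4 (domination lemma).** There is $P=2^{O(n^5)}$, depending only on $n$, with the following property. For any $u$ and $b$, let $D\subseteq\Delta$ be the set on which a given bit of $\mathrm{obs}_{u,b}$ takes a given value. Then $D$ has at most $P$ maximal elements with respect to $\preceq$.

We prove the following statement.

> $(*)$ For every nonempty $S\subseteq\Delta$ there is a product set $\Pi=\prod_q\Pi_q\subseteq\Delta$ such that $\mathrm{obs}_{u,b}$ is constant on $\Pi$ and $|S\cap\Pi|\ge|S|/P$.

This implies the lemma. Take $S$ to be the set of maximal elements of $D\neq\emptyset$. Then $\Pi\subseteq D$. Product sets are closed under $\preceq$-joins, so $\Pi$ cannot contain two distinct maximal elements of $D$. Hence $|S|\le P$.

Let $T=|u|$. If $T=0$, the observation depends only on which coordinates are finite, so $(*)$ holds with $2^n$ in place of $P$. Assume $T\ge1$. In this section, a *position* is an element of $\{0,\dots,T-1\}$. Put
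$$\Lambda=2n^2(2n2^n+2),\qquad H=(n4^n+1)^n,\qquad M=4nH(\Lambda+1),$$
$$\gamma=\frac1{2M^n},\qquad \eta=\gamma^{n+1},\qquad P=2^n\eta^{-(2n+1)}.$$
Since $\log M=O(n^2)$, we have $P=2^{O(n^5)}$.

### Step 1: Replace costs by positions

For $q\in Q_t$, let $s_q(\delta)$ be the least $i\in\{0,\dots,T\}$ with $c_t(u[i,T))+\delta_q\le k_t$, or $T+1$ if there is none. For a position $i$, let $d_t(i)$ be the largest position $l\ge i$ with $c_t(u[i,l))\le k_t$. The map $d_t$ is nondecreasing.

A state $q\in Q_t$ holds at position $i$ exactly when there is a path from $(q,i)$

- **(a)** to some $(f_t,l)$ with $l\le d_t(i)$, or
- **(b)** to some $(q',T)$ with $s_{q'}\le i$.

Use (a) and (b) to define truth values and summaries for every vector $s\in\{0,\dots,T+1\}^Q$. Let $\mu$ be the distribution of $s(\delta)$ for uniformly random $\delta\in S$.

A *box* is a product $\prod_q I_q$ of nonempty integer intervals, called its *sides*. Coordinate $q$ is *fixed* if $|I_q|=1$, and *free* otherwise. Since $s_q$ depends only on $\delta_q$, the preimage of a box is a product set. So it suffices to find a box of measure at least $1/P$ on which the observation is constant.

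For untimed $q$, we have $s_q(\delta)\in\{0,T+1\}$. Hence some box of measure at least $2^{-n}$ has all untimed coordinates fixed. We work inside this box, where all free coordinates are positive. By induction on the layers, truth values and summary bits of positive layers are nonincreasing in $s$, and those of negative layers are nondecreasing. We call both kinds of function *monotone*.

### Step 2: Find a stable box

Define families of nondecreasing maps on positions by
$$\Gamma_0=\{\mathrm{id}\},\qquad\Gamma_t=\Gamma_{t-1}\cup\{g\circ d_t:g\in\Gamma_{t-1}\}.$$
Then $|\Gamma_h|\le2^n$. Two distinct free coordinates $p,q$ of a box are *linked* if
$$g(i)\in I_p\quad\text{and}\quad g'(i)\in I_q$$
for some position $i$ and some $g,g'\in\Gamma_h$. The *components* of the box are the connected components of this graph on its free coordinates.

Passing to a sub-box can only delete vertices and edges of the graph. Consider the potential
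$$2\cdot\#\{\text{fixed coordinates}\}+\#\{\text{components}\}\le2n .$$
Deleting a vertex removes at most one component, and deleting an edge removes none. So the potential strictly increases whenever the free coordinates or the components change.

While possible, pass to a sub-box that changes them and keeps at least an $\eta$ fraction of the measure. After at most $2n$ moves we reach a box $B$ with $\mu(B)\ge2^{-n}\eta^{2n}$ that is *stable*:

> Every sub-box of measure at least $\eta\mu(B)$ has the same free coordinates and components as $B$.

From now on, "free" and "component" refer to $B$.

### Step 3: Make many functions constant at once

**Claim.** Let $B'\subseteq B$ be a box with $\mu(B')\ge\gamma^n\mu(B)$. Take at most $\Lambda$ monotone Boolean functions on $B'$, each depending on the coordinates of at most one component. Then all of them are constant on some sub-box of $B'$ of measure at least $\gamma\mu(B')$.

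*Proof.* Assume there is a free coordinate, since otherwise $B'$ is a point. Measure sets relative to $B'$. Stability applies to every sub-box of relative measure at least $\gamma$.

In particular, for free $q$, each slice $\{s\in B':s_q=j\}$ has measure less than $\gamma\le1/M$. We can therefore cut each free side of $B'$ into at most $M$ intervals, each of marginal measure at most $2/M$. To do so, scan the side and close an interval once its measure reaches $1/M$, attaching any final remainder of measure zero to the last interval.

These cuts divide $B'$ into at most $M^n$ boxes, called *cells*. Call a cell *heavy* if its measure is at least $\gamma$. The heavy cells have total measure at least $1/2$.

Repeatedly choose a remaining heavy cell and discard all cells that have the same side as it in some free coordinate. Each choice discards measure at most $2n/M$. We obtain at least $M/(4n)=H(\Lambda+1)$ heavy cells, any two of which have disjoint sides in every free coordinate.

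By stability, each chosen cell has the same components as $B$. Choose a rooted spanning forest of its link graph. Its *type* records, for each non-root vertex, the parent and a pair $(g,g')$ witnessing that link. There are at most $H$ types, so some $\Lambda+1$ chosen cells have the same type.

Take two of these cells, with sides $I_q$ and $I'_q$. Let $\{p,q\}$ be a forest edge with witness $(g,g')$. There are positions $i,i'$ with
$$g(i)\in I_p,\quad g'(i)\in I_q,\qquad g(i')\in I'_p,\quad g'(i')\in I'_q .$$
If $I_p$ lies below $I'_p$, then $i<i'$, and so $g'(i)\le g'(i')$. As $I_q$ and $I'_q$ are disjoint, $I_q$ lies below $I'_q$. The same argument applies with the cells or the coordinates exchanged. Hence, within each component, one of the two cells lies below the other in every coordinate.

Let $\chi$ be one of the given functions, say nondecreasing. With respect to its component, every value of $\chi$ on the lower cell is at most every value on the upper cell. Being Boolean, $\chi$ is constant on at least one of the two. The nonincreasing case is symmetric.

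So each function is nonconstant on at most one of the $\Lambda+1$ cells. On some cell, all of them are constant. ∎

### Step 4: Process the layers

Let $I_q$ now denote the sides of $B$. A component $C$ is the *$t$-owner* of position $i$ if $g(i)\in I_q$ for some $g\in\Gamma_t$ and $q\in C$. By the definition of links, a position has at most one $t$-owner. Each of the following components, if it exists, is the $t$-owner of $i$:

1. the $(t-1)$-owner of $i$;
2. the $(t-1)$-owner of $d_t(i)$;
3. the component of any free $q$ with $i\in I_q$.

We construct boxes $B=B_0\supseteq B_1\supseteq\dots\supseteq B_h$ with $\mu(B_t)\ge\gamma^t\mu(B)$ and the following invariant.

> On $B_t$, the truth value at position $i$ of any state in layers $1,\dots,t$ depends only on the coordinates in the $t$-owner of $i$. It is constant if $i$ has no $t$-owner. The summary of $[0,b)$ is constant for these layers.

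For $t=0$ there is nothing to show. Suppose $B_{t-1}$ is given.

There are at most $n2^n$ sets $g^{-1}(I_q)$ with $g\in\Gamma_{t-1}$ and $q$ free, and each is an interval. Cut the positions at the ends of these intervals and at $b$. This gives at most $2n2^n+2$ *segments*. All positions in a segment have the same $(t-1)$-owner, or none.

On $B_{t-1}$, the tests of layer $t$ within a segment depend only on that owner. So do the layer-$t$ summary bits of the segment. There are at most $\Lambda$ such bits in total, and they are monotone. The Claim gives a box $B_t$ on which all are constant. Since we cut at $b$, the layer-$t$ summary of $[0,b)$ is constant too.

Now consider (a) and (b) for $q\in Q_t$ at position $i$.

- Condition (a) is determined by the tests in the segments containing $i$ and $d_t(i)$, and by the summaries of the segments strictly between them.
- Condition (b) is determined by the tests in the segment containing $i$, the summaries of all later segments, and the comparisons $s_{q'}\le i$. Such a comparison is constant on $B$ unless $q'$ is free and $i\in I_{q'}$.

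The summaries are constant on $B_t$. Every remaining dependence is on a component listed in 1–3, and hence on the $t$-owner of $i$. Earlier layers retain the invariant by 1. This completes the induction.

Finally, apply the Claim to $B_h$ and the $n$ truth values at position $0$. The observation is constant on the resulting box, whose measure is at least $\gamma^{h+1}\mu(B)\ge1/P$. This proves $(*)$ and Lemma 4. ∎

### Monitors

Call a quantity *small* if it is at most $2^{\mathrm{poly}(n)}$, and *moderate* if it is at most $(K+2)^{2^{\mathrm{poly}(n)}}$.

For each observation bit, one of its two preimages is downward closed and thus determined by its maximal elements. By Lemma 4, as $u$ and $b$ vary, the number of distinct functions $\mathrm{obs}_{u,b}$ is at most
$$\bigl(2(|\Delta|+1)^P\bigr)^{3n^2},$$
which is moderate.

These functions can be stored as tables and updated letter by letter. By (E1),
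$$\mathrm{obs}_{ua,b}=\mathrm{obs}_{u,b}\circ\mathrm{pre}_a\qquad(b\le|u|).$$
To obtain $\mathrm{obs}_{ua,|u|+1}(\delta)$, compose the summary in $\mathrm{obs}_{ua,|u|}(\delta)$ with the summary of the one-letter evaluation $(a,\delta)$.

Thus a deterministic *monitor* with a moderate number of states can maintain $\mathrm{obs}_{u,b}$, where $b$ follows the end of the input until the monitor is told to freeze it.

## 4. Deterministic parity automata

Monitors describe finite prefixes. We must also check eventualities on infinite words.

The *width* of a nondeterministic automaton is the largest number of states reachable on a single finite word. We construct a Büchi automaton of moderate size and small width, and then determinize it.

Call $w$ *divergent* if $c_t(w)=\infty$ for every timed layer $t$. With unit costs, every word is divergent.

**Lemma 5.** The divergent words of $L(\Phi)$ are recognized by a Büchi automaton of moderate size and small width.

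*Proof.* Put $b_0=0$. Let $b_{j+1}$ be the least position after $b_j$ such that $c_t(w[b_j,b_{j+1}))>k_t$ for all timed $t$. Call $[b_j,b_{j+1})$ *block $j$*. There are infinitely many blocks exactly when $w$ is divergent. Counters with at most $(K+2)^n$ joint states detect the block ends. By construction:

> (†) In a timed layer $t$, a path of cost at most $k_t$ that starts in block $m$ stays within blocks $m$ and $m+1$.

For $\delta\in\Delta$, evaluate $(w[b_j,b_{j+h+1}),\delta)$ and record the tuple
$$(\sigma_j;\tau_j,\dots,\tau_{j+h+1}),$$
where $\sigma_j$ is the summary of block $j$ and $\tau_m$ is the set of states holding at $b_m$. Let $R_j$ be the set of these tuples over all $\delta$.

Start a monitor at each block boundary, and freeze its $b$ at the next boundary. At time $b_{j+h+1}$, the set $R_j$ can be computed from the monitors started at $b_j,\dots,b_{j+h}$. So a deterministic transducer of moderate size outputs $R_0,R_1,\dots$.

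Suppose $w$ is divergent. We claim that a sequence $(\sigma_j,\tau_j)_{j\ge0}$ gives the correct summaries and truth values on $w$ if and only if the following hold.

- **(i)** For all $j$, we have $(\sigma_j;\tau_j,\dots,\tau_{j+h+1})\in R_j$.
- **(ii)** For all $j$, every untimed state in $\tau_j$ has a finite path to its layer's final state according to $\sigma_j,\sigma_{j+1},\dots$.

The correct sequence satisfies (i) by (E2), and (ii) by definition. For the converse, note that (i) implies:

> (‡) An untimed state belongs to $\tau_j$ exactly when, according to $\sigma_j$, it reaches its final state within block $j$ or leads to a state in $\tau_{j+1}$.

We prove by induction on $t$ that the layer-$t$ parts of all $\sigma_j$ and $\tau_j$ are correct. Fix $j$ and an evaluation witnessing (i).

An inner induction on $t'<t$ shows that this evaluation gives correct truth values to layers $1,\dots,t'$ throughout blocks $j,\dots,j+h-t'$. The case $t'=0$ is empty. For $t'\ge1$, the tests of layer $t'$ are correct on these blocks and on the next one. If the layer is timed, (†) proves the assertion. If it is untimed, its truth values in block $m$ are determined by its tests there and by its part of $\tau_{m+1}$. That part is correct by the outer induction.

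Since $t\le h$, the tests of layer $t$ are therefore correct on blocks $j$ and $j+1$. Hence its part of $\sigma_j$ is correct. If the layer is timed, its part of $\tau_j$ is correct by (†). These conclusions hold for every $j$.

If layer $t$ is untimed, (ii) now shows that each of its states in $\tau_j$ holds at $b_j$. Conversely, a state that holds at $b_j$ belongs to $\tau_j$, by applying (‡) backwards along a witnessing path. This proves the claim.

A Büchi automaton of small size, the *checker*, reads $R_0,R_1,\dots$ and guesses the sequence. It stores $h+2$ consecutive entries to check (i), and checks $q_{\rm in}\in\tau_0$.

By (‡), it suffices to verify (ii) for infinitely many $j$. The checker does this with breakpoints [10]. It places a token on each untimed state of the current $\tau_j$ and moves the tokens along guessed paths through the summaries. When all have finished, it visits an accepting state and starts again.

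Compose the transducer with the checker, counting an accepting visit only when the checker moves. The result accepts exactly the divergent words of $L(\Phi)$. Its size is moderate. Its width is small because the transducer is deterministic. ∎

**Lemma 6.** The language $L(\Phi)$ is recognized by a Büchi automaton of moderate size and small width.

*Proof.* For a set $J$ of timed layers, call a letter *$J$-quiet* if its cost is zero in every layer outside $J$.

For each $\delta^*\in\Delta$, the condition $\mathrm{prof}(v)\preceq\delta^*$ is expressed by a system with $O(n^2)$ states and bounds at most $K$. To build it, start with $\Phi$. For each positive $q$ with $\delta^*_q<\infty$, add a copy of its layer with bound $\delta^*_q$. Add a positive top layer which tests that each such $q$ holds in its copy, and that each negative $q$ with $\delta^*_q=\infty$ fails.

On words consisting of $J$-quiet letters, we can make all layers outside $J$, and their copies, untimed without changing the meaning. Lemma 5 then gives an automaton $\mathcal A_{J,\delta^*}$. Among such words, it accepts exactly those $v$ on which all costs in $J$ diverge and $\mathrm{prof}(v)\preceq\delta^*$.

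Our automaton first guesses $J$. While reading a prefix $u$, it uses a monitor to maintain the downward closed set
$$D_u=\{\delta: q_{\rm in}\text{ holds at }0\text{ in the evaluation of }(u,\delta)\}.$$
At time $0$, or immediately after a letter that is not $J$-quiet, it may choose a maximal $\delta^*\in D_u$ and switch to $\mathcal A_{J,\delta^*}$. After switching, it permits only $J$-quiet letters.

By (E2), $uv\in L(\Phi)$ if and only if $\mathrm{prof}(v)\preceq\delta^*$ for some maximal $\delta^*\in D_u$. So every accepted word is in $L(\Phi)$. Conversely, given $w\in L(\Phi)$, let $J$ consist of the layers whose cost diverges on $w$. Only finitely many letters of $w$ are not $J$-quiet. Switching after the last one, or at time $0$ if there is none, gives an accepting run for a suitable $\delta^*$.

The size is moderate. For a fixed $J$ and a fixed input prefix, all surviving runs that have switched did so at the same time. By Lemma 4 they had at most $P$ choices of $\delta^*$. Hence the width is small. ∎

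**Proof of Theorem 1.** First let $\varphi$ be positive. Translate it into a system and take the automaton of Lemma 6. Let $m$ be its size and $W$ its width.

Its subset automaton has at most $(m+1)^W$ reachable states. Number the members of each reachable subset using $1,\dots,W$. On each letter, let the subset automaton output the transition relation between the old and new numbers, marking the numbers of accepting states.

A Büchi automaton with $2W$ states can read this output and guess an accepting path. Determinize that automaton by [11] and compose it with the subset automaton. The result has
$$(m+1)^W\,2^{O(W\log W)}=(K+2)^{2^{\mathrm{poly}(n)}}$$
states and $O(W)=2^{\mathrm{poly}(n)}$ priorities.

All transitions are computed by operations on explicit tables of moderate size. Generating only reachable states gives the time bound.

For a negative formula, construct the automaton for its negation and add one to every priority. ∎

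## 5. Computing all winning valuations

Again let $n$ be the size of $\varphi$. Call an interval *$x$-admissible* if its $x$-cost is at most $\alpha(x)$. By structural induction, a positive formula stays true when the sets of admissible intervals are enlarged. In particular, Win is upward closed for positive formulas.

The next lemma adapts the alternating-colour technique [2, 3, 6]. Theorem 1 makes its bound polynomial in the parameter values that are kept fixed.

**Lemma 7.** There is $E=2^{\mathrm{poly}(n)}$ with the following property. Let $\varphi$ be positive, $\alpha\in\mathrm{Win}$ and $Y\subseteq X$. Suppose $\alpha(x)\le K$ for all $x\notin Y$. Then some $\alpha'\in\mathrm{Win}$ agrees with $\alpha$ outside $Y$ and satisfies
$$\alpha'(y)+2\le\bigl(N(K+2)\bigr)^E\qquad\text{for all }y\in Y.$$

*Proof.* Modify the arena so that whenever a letter is produced, Player 0 attaches a *tick* for each member of a subset of $Y$ that she chooses. Formally, replace each lettered edge by a silent edge to a new Player 0 vertex, followed by one lettered edge for each subset.

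For $y\in Y$, reinterpret the $y$-cost as the number of $y$-ticks, and use the bound $1$. Keep the other costs and bounds. The new winning condition is the positive formula
$$\varphi\wedge\bigwedge_{y\in Y}\bigl(\mathsf{GF}\,\mathit{pos}_y\to\mathsf{GF}\,\mathit{tick}_y\bigr),$$
where $\mathit{pos}_y$ says that the letter's original $y$-cost is positive. Its size is $O(n)$.

Player 0 wins this game. She follows her strategy for $\alpha$, and ticks $y$ whenever the original $y$-cost accumulated after the previous tick, including the current letter, exceeds $\alpha(y)$. The added conjuncts hold. An interval with two $y$-ticks has original cost greater than $\alpha(y)$. So every originally admissible interval remains admissible, and $\varphi$ holds.

Take the product of the new arena with the automaton of Theorem 1, which does not move on silent edges. This is a parity game with $m\le(N(K+2))^{2^{\mathrm{poly}(n)}}$ vertices. Fix a positional winning strategy for Player 0.

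In a consistent play, a stretch without a $y$-tick contains at most $m$ edges of positive original $y$-cost. Otherwise two of them leave the same product vertex. Repeating the resulting cycle forever would give a consistent play that violates the conjunct for $y$.

Thus an interval with at most one $y$-tick has original $y$-cost at most $(2m+1)N$. Put $\alpha'(y)=(2m+1)N$ for $y\in Y$, and $\alpha'=\alpha$ elsewhere. In consistent plays, every interval admissible in the tick game is admissible under $\alpha'$. So the same strategy, with the ticks kept in memory, wins the original game under $\alpha'$. ∎

**Proof of Theorem 2.** First let $\varphi$ be positive, and let $\alpha$ be a minimal element of Win. We bound its coordinates one at a time, in the style of Rackoff [14].

List its values as $a_1\le\dots\le a_{|X|}$, and put $a_0=0$. Apply Lemma 7 with $K=a_j$, where $Y$ consists of the parameters at places $j+1,\dots,|X|$ of the list. This gives
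$$a_{j+1}+2\le\bigl(N(a_j+2)\bigr)^E,$$
since otherwise $\alpha'$ would be a strictly smaller winning valuation. By induction, $a_j+2\le N^{(2E)^j}$. As $|X|\le n$, every coordinate is at most
$$K^*=N^{(2E)^n}=N^{2^{\mathrm{poly}(n)}}.$$

Every winning valuation lies above a minimal one, and Win is upward closed. Hence $\alpha\in\mathrm{Win}$ if and only if $\min(\alpha,K^*)\in\mathrm{Win}$.

If $\varphi$ is negative, then by determinacy the complement of Win is the set of valuations under which Player 1 can enforce the positive formula $\neg\varphi$. Exchanging the players gives the same equivalence.

Finally, enumerate the at most $(K^*+1)^n$ valuations in $\{0,\dots,K^*\}^X$. For each, form the product of the arena with the automaton of Theorem 1. This parity game has size $N^{2^{\mathrm{poly}(n)}}$ and $2^{\mathrm{poly}(n)}$ priorities. By [13], all these games can be solved in total time $N^{2^{\mathrm{poly}(n)}}$. A positional winning strategy in a product gives a winning strategy in the arena that uses the automaton as its memory. ∎

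## 6. The limits of Theorem 1

Both examples below use PLTL with unit costs. In each, we exhibit prefixes that a deterministic automaton must send to different states.

**The exponent must be exponential in the formula.** Consider the Prompt-LTL formula of size $O(m)$
$$\mathsf G\Bigl(\neg r\vee\mathsf F_{\le x}e\vee\bigvee_{j=1}^m\bigl((p_j\wedge\mathsf F(e\wedge\neg p_j))\vee(\neg p_j\wedge\mathsf F(e\wedge p_j))\bigr)\Bigr),$$
with $\alpha(x)=K\ge2^{m+1}$. Regard the values of $p_1,\dots,p_m$ as an identifier.

Take the words of length $K$ that contain exactly one request $r$ for each identifier, contain no $e$, and have empty letters elsewhere. There are at least $(K/2)^{2^m}$ of them. Any two place some identifier at different positions $i<i'$. Continue both with no further requests and a single $e$, carrying that identifier, at position $i'+K$. Only the word with the request at $i'$ satisfies the formula. So at least $(K/2)^{2^m}$ states are needed.

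**Unipolarity is necessary.** Consider
$$\mathsf F\bigl(r\wedge\mathsf F_{\le x}e\wedge\mathsf G_{\le y}\neg e\bigr),\qquad\alpha(x)=K,\quad\alpha(y)=K-1.$$
Take a prefix of length $K$ without $e$, and continue it with no $r$ and a single $e$ at position $i+K$, where $i<K$. The formula holds exactly when the prefix has $r$ at position $i$. So this fixed formula needs $2^K$ states.

## References

1. R. Alur, K. Etessami, S. La Torre, D. Peled. Parametric temporal logic for "model measuring". *ACM Trans. Comput. Log.* 2(3), 2001.
2. O. Kupferman, N. Piterman, M. Y. Vardi. From liveness to promptness. *Formal Methods Syst. Des.* 34(2), 2009.
3. M. Zimmermann. Optimal bounds in parametric LTL games. *Theor. Comput. Sci.* 493:30–45, 2013. Conference version: GandALF 2011.
4. L. Tentrup, A. Weinert, M. Zimmermann. Approximating optimal bounds in Prompt-LTL realizability in doubly-exponential time. GandALF 2016, *EPTCS* 226:302–315.
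5. P. Faymonville, M. Zimmermann. Parametric linear dynamic logic. *Inf. Comput.* 253, 2017. arXiv:1504.03880.
6. M. Zimmermann. Parameterized linear temporal logics meet costs: still not costlier than LTL. *Acta Informatica* 55, 2018. arXiv:1505.06953.
7. A. Weinert, M. Zimmermann. Easy to win, hard to master: optimal strategies in parity games with costs. *Log. Methods Comput. Sci.* 13(3:29), 2017.
8. R. Rosner. *Modular Synthesis of Reactive Systems.* PhD thesis, Weizmann Institute, 1992.
9. M. De Wulf, L. Doyen, N. Maquet, J.-F. Raskin. Antichains: alternative algorithms for LTL satisfiability and model-checking. TACAS 2008.
10. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theor. Comput. Sci.* 32, 1984.
11. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
12. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
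13. M. Jurdziński. Small progress measures for solving parity games. STACS 2000.
14. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theor. Comput. Sci.* 6, 1978.
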